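\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\RP}{\mathbb{R}P^2}
\newcommand{\Sph}{\mathbb{S}}

\begin{document}

\title[The splitting obstruction for $B_{n,m}(\mathbb{R}P^2)$]{A short proof of the splitting obstruction for the mixed braid groups $B_{n,m}(\mathbb{R}P^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq3$, and let $\bar q\colon B_{n,m}(\RP)\to B_n(\RP)$ be the homomorphism that deletes the last $m$ strands of a mixed braid of the projective plane. Makri proved that $\bar q$ can have a section only if $m\equiv0$ or $(n-1)^2 \bmod n(n-1)$. We give a short proof that needs no group presentation and no classification of torsion. It rests on one observation: a braid of finite order that fixes two strands has order dividing $4$.

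We also give short proofs of the other main results of Makri's paper, on the cases $n=1,2$, on the lower central and derived series of the kernel, and on geometric sections. The last of these is extended to all multiples $m$ of $2n(n-1)$.
\end{abstract}
\maketitle

\section{Introduction}

The braid groups of a connected surface $\Sigma$ without boundary describe the motions of finitely many distinct points of $\Sigma$. Let $n,m\geq1$, let $F_n(\Sigma)$ be the space of ordered $n$-tuples of distinct points, and put
$$UF_n(\Sigma)=F_n(\Sigma)/S_n,\qquad UF_{n,m}(\Sigma)=F_{n+m}(\Sigma)/(S_n\times S_m).$$
The fundamental groups of these three spaces are the pure braid group $P_n(\Sigma)$, the braid group $B_n(\Sigma)$ and the mixed braid group $B_{n,m}(\Sigma)\subset B_{n+m}(\Sigma)$. By Fadell--Neuwirth \cite{FN}, forgetting some of the points is a locally trivial fibration. Its fibre is the configuration space, ordered or unordered as appropriate, of the forgotten points in the complement of the others. For $\Sigma=\RP$ and $n\geq2$, the fibration $q\colon UF_{n,m}(\RP)\to UF_n(\RP)$ yields the generalised Fadell--Neuwirth short exact sequence
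\begin{equation}\label{ms}
1\longrightarrow \beta_{n,m}\longrightarrow B_{n,m}(\RP)\xrightarrow{\ \bar q\ } B_n(\RP)\longrightarrow1,
\end{equation}
where $\beta_{n,m}=B_m(\RP\setminus\{x_1,\dots,x_n\})$.

The splitting of such sequences was investigated for the sphere by Gon\c{c}alves--Guaschi \cite{GG05} and Chen--Salter \cite{CS}, for other orientable surfaces by Makri \cite{Ma2}, and for the torus and the Klein bottle by Gon\c{c}alves--Guaschi--Pereiro \cite{GGP}. The projective plane was treated by Makri in \cite{Ma}, whose lettering of theorems we keep. Our principal aim is a simpler proof of the central result of that paper.

\begin{thmB}[Makri, \cite{Ma}]
For $n\geq3$, the sequence \eqref{ms} can split only if
$$m\equiv0\quad\text{or}\quad m\equiv(n-1)^2\pmod{n(n-1)}.$$
\end{thmB}

\noindent
The conclusion says that $m\equiv0,1\bmod n$ and that $n-1$ divides $m$. The only earlier proof that we know of is the one in \cite{Ma}. There, the first condition comes from the list of orders of torsion elements in [\cite{GG04}, Theorem 4]. Modulo $n-1$, that list gives only $m\equiv0,-1$. Divisibility by $n-1$ is obtained instead by deriving four successive group presentations, abelianising the kernel of \eqref{ms}, and solving the equations that a section would impose.

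We count the cycles of a permutation. The group $B_n(\RP)$ contains a rotation of order $4(n-1)$ that fixes a strand. Its image under a section fixes the same strand, and this forces all the other cycles to have length divisible by $n-1$. The same count for a rotation of order $4n$ gives the condition modulo $n$. The whole proof is in Sections \ref{S2} and \ref{S3}, and it assumes only the Fadell--Neuwirth fibrations and textbook homotopy theory.

The ingredients have clear precedents, although we prove all of them. The isomorphism $P_2(\RP)\cong Q_8$ is due to Van Buskirk \cite{VB}, and our proof of it follows [\cite{GG04}, Proposition 6]. Proposition \ref{two} applies the argument of [\cite{GG04}, Corollary 14] to braids that need not be pure. Elements of orders $4n$ and $4(n-1)$ were exhibited in \cite{GG04}, as words in Van Buskirk's generators. For the sphere, Chen--Salter \cite{CS}, building on \cite{GG05}, study sections through the permutations of torsion elements, which they take from Murasugi's classification \cite{Mu}. That classification also covers $\RP$ (see \cite{GG26} for a recent account), but we do not need it. Our contribution is to notice that two strands control enough of the permutation to give all of Theorem B.

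The remaining theorems of \cite{Ma} also have short proofs, which we include. The proof of Theorem B does not depend on them.

\begin{thmA}[Makri, \cite{Ma}]
For $n=2$ and every $m\geq1$, the fibration $q$ has a cross-section, and so \eqref{ms} splits.
\end{thmA}

\noindent
This is shown in Section \ref{S4}, along with the absence of a section when $n=1$. Section \ref{S5} deals with the lower central series $\Gamma_i(\beta_{n,m})$ and the derived series $\beta_{n,m}^{(i)}$, indexed so that $\Gamma_2(\beta_{n,m})=\beta_{n,m}^{(1)}$ is the commutator subgroup.

\begin{thmC}[Makri, \cite{Ma}]
Let $n\geq1$. For $m\geq3$ we have $\Gamma_2(\beta_{n,m})=\Gamma_3(\beta_{n,m})$, and $\beta_{n,m}$ is not residually nilpotent. For $m\geq5$ we have $\beta_{n,m}^{(1)}=\beta_{n,m}^{(2)}$, and $\beta_{n,m}$ is not residually solvable.
\end{thmC}

\noindent
Finally, two separate constructions in \cite{Ma} give cross-sections for $m=2n(n-1)$ and for the multiples of $n(2n-1)(2n-2)$. In Section \ref{S6}, a single construction gives the following statement, which contains both.

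\begin{thmD}
For $n\geq3$ and every positive multiple $m$ of $2n(n-1)$, the fibration $q$ has a cross-section, and so \eqref{ms} splits.
\end{thmD}

\section{The group $P_2(\RP)$ and braids of finite order}\label{S2}

We regard the points of $\RP$ as the lines through the origin of $\mathbb{R}^3$, and $\mathbb{R}^3$ as the space of imaginary quaternions. The group $\Sph^3$ of unit quaternions acts by conjugation, and $\cos(\theta/2)+v\sin(\theta/2)$ acts as the rotation through $\theta$ about the unit vector $v$. We say that a braid \emph{fixes} a strand if its permutation fixes the corresponding base point.

\begin{proposition}\label{pair}
We have $\pi_2(F_2(\RP))=0$ and $P_2(\RP)\cong Q_8=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$. Rotating a pair of distinct lines through $2\pi$ about any axis gives a non-trivial element of $P_2(\RP)$.
\end{proposition}

\begin{proof}
Push two distinct lines apart symmetrically, in the plane that they span, until they are perpendicular. This is a deformation retraction of $F_2(\RP)$ onto the space of perpendicular pairs, and it commutes with rotations. The group $\Sph^3$ acts transitively on perpendicular pairs, and the stabiliser of $(\mathbb{R}\mathbf i,\mathbb{R}\mathbf j)$ is $Q_8$. Hence $F_2(\RP)\simeq\Sph^3/Q_8$, which gives both homotopy groups. A rotation through $2\pi$ lifts to a path between antipodal points of the covering space $\Sph^3$, so it is not null-homotopic.
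\end{proof}

\begin{proposition}\label{two}
Let $N\geq3$. If $g\in B_N(\RP)$ has finite order and fixes at least two strands, then $g^4=1$.
\end{proposition}

\begin{proof}
Let $x_1,x_2$ be base points fixed by $g$, and put $\Sigma=\RP\setminus\{x_1,x_2\}$. Then $g$ lies in the subgroup $\pi_1(F_N(\RP)/S_{N-2})$ of braids that fix these two strands. Forgetting the other strands maps this subgroup to $P_2(\RP)\cong Q_8$, so $g^4$ lies in the kernel. Since $\pi_2(F_2(\RP))=0$, the kernel is the fundamental group of the fibre $UF_{N-2}(\Sigma)$.

The fibres of the maps $F_r(\Sigma)\to F_{r-1}(\Sigma)$ are connected non-compact surfaces, so they are aspherical. By induction $F_{N-2}(\Sigma)$ is aspherical, and so is the manifold $UF_{N-2}(\Sigma)$ that it covers. A finite-dimensional aspherical complex has torsion-free fundamental group [\cite{H}, Proposition 2.45]. Therefore $g^4=1$.
\end{proof}

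\begin{proposition}\label{rot}
Let $n\geq3$ and $k\in\{n-1,n\}$. There is an element $\alpha_k\in B_n(\RP)$ of order $4k$ whose permutation is a $k$-cycle.
\end{proposition}

\begin{proof}
A change of base point preserves orders and cycle types. So we may take as base point $k$ equally spaced lines in a plane, together with the normal line if $k=n-1$. Let $\alpha_k$ be the braid traced out by the rotation through $\pi/k$ about the normal. Its permutation is a $k$-cycle.

The braid $\alpha_k^{4k}$ is a rotation through $4\pi$. It comes from a loop in $\Sph^3$, so it is trivial. The pure braid $\alpha_k^{2k}$ is a rotation through $2\pi$. It is non-trivial, by Proposition \ref{pair} applied to any two of its strands. Thus $\alpha_k^k$ has order $4$. The permutation shows that $k$ divides the order of $\alpha_k$, so this order is $4k$.
\end{proof}

\section{The obstruction to a splitting for $n\geq3$}\label{S3}

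\begin{proof}[Proof of Theorem B]
Let $s$ be a section of $\bar q$, let $k\in\{n-1,n\}$, and put $g=s(\alpha_k)\in B_{n+m}(\RP)$. Since $s$ is injective, $g$ has order $4k$. Proposition \ref{two} therefore gives, for every $d\geq1$,
\begin{equation}\label{key}
g^d\text{ fixes at least two strands}\quad\Longrightarrow\quad g^{4d}=1\quad\Longrightarrow\quad k\mid d.
\end{equation}
Let $f$ be the number of strands fixed by $g$. Since $k\geq2$, the case $d=1$ of \eqref{key} shows that $f\leq1$. If the permutation of $g$ has a cycle of length $d\geq2$, then $g^d$ fixes the $d$ strands of this cycle, and so $k\mid d$. Adding up the lengths of the cycles, we get
$$n+m\equiv f\pmod k,\qquad f\in\{0,1\}.$$

For $k=n$, this says that $m\equiv0$ or $1\bmod n$. For $k=n-1$, the braid $\alpha_k$ fixes a strand, and so does $g$, because $\bar q(g)=\alpha_k$. Hence $f=1$, and $m\equiv0\bmod n-1$. The number $(n-1)^2$ is congruent to $1$ modulo $n$ and to $0$ modulo $n-1$, so the Chinese remainder theorem finishes the proof.
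\end{proof}

\section{Existence of a section in the cases $n=1,2$}\label{S4}

\begin{proposition}[Makri, \cite{Ma}]
For $m\geq1$, the homomorphism $\bar q\colon B_{1,m}(\RP)\to B_1(\RP)\cong\mathbb{Z}_2$ has no section. Consequently $q$ has no cross-section.
\end{proposition}

\begin{proof}
It suffices to show that $g^2=1$ implies $\bar q(g)=1$. The retraction in the proof of Proposition \ref{pair} commutes with exchanging the two lines. So $B_2(\RP)$ is also a finite subgroup of $\Sph^3$, containing $P_2(\RP)=Q_8$. Its only elements of square $1$ are $\pm1$, and these are pure. It follows that $g$ cannot exchange two strands, as one sees by forgetting all the others. Thus $g$ is pure, and its first two strands form the braid $\pm1\in Q_8$. This is a square in $Q_8$, so its image $\bar q(g)$ in $\mathbb{Z}_2$ is trivial.
\end{proof}

The next proof is a coordinate version of the geometric construction in [\cite{Ma}, Section 3]. The use of the vector product goes back to \cite{VB}.

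\begin{proof}[Proof of Theorem A]
Write $m=4r+e$ with $0\leq e\leq3$, and let $[v]$ denote the line spanned by $v$. Given distinct lines $[x],[y]$, where $x,y$ are unit vectors, put $z=x\times y$. Take the $4r$ lines
$$[x\pm jz],\quad[y\pm jz],\qquad1\leq j\leq r.$$
Add $[z]$ if $e$ is odd, and add the two lines $[x\pm y]$ if $e\geq2$. Since $x,y,z$ is a basis, these $m$ lines differ from each other and from $[x]$ and $[y]$. The set that they form varies continuously, and is unchanged if $x$ or $y$ changes sign or if $x$ and $y$ are exchanged. It therefore defines a cross-section.
\end{proof}

\section{The lower central and derived series of $\beta_{n,m}$}\label{S5}

For Artin braid groups, the analogue of Theorem C goes back to Gorin--Lin \cite{GL}. We pass to $\beta_{n,m}$ using the fact that braids with disjoint supports commute, a method applied systematically to lower central series by Darn\'e--Palmer--Souli\'e \cite{DPS}.

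The surface $\RP\setminus\{x_1,\dots,x_n\}$ is the interior of the surface obtained from a disc $D$ by attaching $n$ bands, one of them twisted, so that the two ends of each band are adjacent on $\partial D$. Including the boundary does not change the braid group. Place the $m$ base points inside $D$. The braids supported in $D$ form a subgroup $H$, generated by the Artin generators $\sigma_1,\dots,\sigma_{m-1}$. These are conjugate to each other, and satisfy $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$ and $\sigma_i\sigma_j=\sigma_j\sigma_i$ for $|i-j|>1$.

\begin{proposition}\label{ab}
Let $n\geq1$ and $m\geq3$. Any quotient $G$ of $\beta_{n,m}$ in which $\sigma_1$ and $\sigma_2$ commute is Abelian.
\end{proposition}

\begin{proof}
By the braid relation, consecutive Artin generators that commute in $G$ are equal in $G$. So $\sigma_1=\sigma_2$ in $G$. Then $\sigma_2$ commutes with $\sigma_3$, and so on. Hence all the $\sigma_i$ have the same image $\sigma$.

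Orient the core of each band. Call a braid an \emph{$i$-passage} if only one point moves, and this point leaves $D$ just once, to run along the core of the $i$th band. The Fadell--Neuwirth fibrations show inductively that the pure braid group is generated by braids in which only one point moves. Such a braid is a product of elements of $H$, passages and their inverses. Since $H$ maps onto $S_m$, it follows that $H$ and the passages generate $\beta_{n,m}$. Moreover, any two $i$-passages $t,t'$ satisfy $t'\in HtH$. Indeed, the $m-1$ resting points can be moved to standard positions inside $D$ before the band is crossed, and moved back afterwards, without changing the braid. So $H$ and any choice of one passage for each band generate $\beta_{n,m}$.

Choose passages in which the first point moves and avoids a small disc supporting $\sigma_2$. They commute with $\sigma_2$, so $\sigma$ is central in $G$. Consequently, all $i$-passages have the same image in $G$ up to a central factor. For $i\neq j$, the ends of the $i$th and $j$th bands do not alternate on $\partial D$. Hence there are an $i$-passage of the first point and a $j$-passage of the second point along disjoint loops, and these commute. So the chosen generators commute pairwise in $G$.
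\end{proof}

\begin{proof}[Proof of Theorem C]
Write $\beta=\beta_{n,m}$. Each $\sigma_i\sigma_j^{-1}$ lies in the commutator subgroup of $\beta$. In $\beta/\Gamma_3(\beta)$ the element $\sigma_1\sigma_2^{-1}$ is thus central, so $\sigma_1$ and $\sigma_2$ commute there. If $m\geq5$, then $\sigma_1\sigma_4^{-1}$ and $\sigma_2\sigma_4^{-1}$ commute in $\beta/\beta^{(2)}$. As $\sigma_4$ commutes with both $\sigma_1$ and $\sigma_2$, these two also commute in $\beta/\beta^{(2)}$.

By Proposition \ref{ab}, the quotient is Abelian in each case, which gives the two equalities. The corresponding series is then constant from the commutator subgroup onwards. That subgroup is non-trivial because $\beta$ maps onto $S_m$, and the statements on residual properties follow.
\end{proof}

\section{A geometric section for the multiples of $2n(n-1)$}\label{S6}

As in \cite{CS} and \cite{Ma}, we place a cluster of new points near each old point. The product below is a simpler counterpart of the product of M\"obius transformations in [\cite{CS}, Section 3].

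\begin{proof}[Proof of Theorem D]
Let $m=2rn(n-1)$ with $r\geq1$, and give $\RP$ the round metric. Let $X\in UF_n(\RP)$ and $x\in X$, and identify the tangent plane at $x$ with $\mathbb{C}$ by a linear isometry. For $y\in X\setminus\{x\}$, let $\pm u_y$ be the unit tangent vectors at $x$ to the projective line through $x$ and $y$. The equation
$$u^{2r(n-1)}=\prod_{y\in X\setminus\{x\}}u_y^{2r}$$
does not depend on the signs of the $u_y$. It is preserved by complex conjugation, and also by rotations of $\mathbb{C}$, since its two sides have the same degree. Its solutions therefore form a well-defined set of $2r(n-1)$ unit tangent vectors at $x$, which varies continuously with $(X,x)$.

Let $\varepsilon$ be one third of the least distance between two points of $X$. The closed discs of radius $\varepsilon$ about the points of $X$ are embedded and disjoint. So the points $\exp_x(\varepsilon u)$, where $x\in X$ and $u$ is a solution at $x$, are $m$ distinct points outside $X$. They form a set that depends continuously on $X$, and this is the required cross-section.
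\end{proof}

\begin{remark}
We do not decide whether \eqref{ms} splits for the values of $m$ that are allowed by Theorem B but not covered by Theorem D. For $n=3$, the first of these are $m=4$, $6$ and $10$.
\end{remark}

\end{document}
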